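\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\eqnn#1{(\ref{eq:#1})}
\def\cum#1{\langle\langle#1\rangle\rangle}
\def\vev#1{\langle#1\rangle}
\def\BJ{{\sf J}}
\def\cO{{\cal O}}
\begin{document}
\title{The Square Law for Departures from Local Equilibrium in the
FPU-$\beta$ Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The departure of local observables from equilibrium is derived from the
equations of motion of the FPU-$\beta$ chain between two Langevin baths.
The leading low temperature term of every cumulant is obtained at every
site. To first order in $\beta$, each polynomial observable in the interior
of a long chain is shown to be a universal function of the local
temperature $T$ and the heat current $J$. In particular
$\cum{p^4}=36(1-1/\pi)\beta TJ^2$ at this order, for any bath temperatures
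and couplings. This proves, at low temperature and with no free parameter,
the $J^2$ law that Aoki and Kusnezov fitted to simulations. At all
temperatures, steady state averages are shown to be analytic in the bath
temperatures. It follows that, except at isolated values of $\beta$, the
momenta inside a long conducting chain are not Maxwellian and their
cumulants grow factorially along a subsequence of orders.
\end{abstract}
\maketitle

\section{Introduction}
Heat conduction is usually described by giving each point a temperature and
computing local averages from the corresponding Gibbs distribution. A state
that carries a current cannot be exactly of this form. The discrepancy is
hard to calculate, since the steady state of an anharmonic system is not
known. Aoki and Kusnezov\cite{ak,ak-le} proposed that an observable $\cO$ at
position $x$ deviates from local equilibrium by the relative amount
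\begin{equation}\label{eq:ak}
 \delta_\cO=C_\cO\left(\frac{J}{\kappa(T)\,T}\right)^2+\cdots,\qquad T=T(x),
\end{equation}
where $J$ is the heat current and $\kappa$ the conductivity. They assumed
analyticity in the driving, took $C_\cO$ and $\kappa$ to be powers of $T$,
and fitted the result to simulations of the FPU-$\beta$ chain. The fourth
momentum cumulant $\cum{p^4}=\vev{p^4}-3\vev{p^2}^2$ came out positive and
proportional to $J^2$, with a coefficient that did not appear to depend on
the length $L$.

Analytic information is limited. The harmonic chain has an explicit Gaussian
steady state\cite{rll,nak}. For anharmonic chains there are results on
existence, uniqueness and relaxation\cite{epr,rbt,cehr}, and quantitative
relaxation and logarithmic Sobolev bounds at weak
anharmonicity\cite{menegaki,lu}. The calculation closest to ours is that of
Lefevere and Schenkel\cite{ls}. They found the first order correction to the
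two point function for a quartic on-site potential, assuming that the steady
state exists and is regular in the coupling. Four point functions have been
treated within a closure approximation\cite{bk}, and the kurtosis has been
computed for a stochastic collision model\cite{khm}. We know of no
derivation of the law for $\cum{p^4}$, or of its coefficient, for a chain
with Hamiltonian dynamics in the bulk.

Here we prove that, away from the ends of the FPU-$\beta$ chain,
\begin{equation}\label{eq:main}
 \cum{p_x^4}=\beta\left[36\Bigl(1-\frac1\pi\Bigr)TJ^2+\epsilon_L\right]
 +O(\beta^2),\qquad \lim_{L\to\infty}\epsilon_L=0 ,
\end{equation}
and we give the corresponding formula for every local polynomial observable,
including those built from the coordinates (Theorem~\ref{th:bulk}). The
temperature difference need not be small. We also obtain the leading term of
each higher cumulant at each site (Theorem~\ref{th:tree}). The remainders
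are controlled at fixed $L$, so these two results concern low temperatures,
where transport is ballistic. Two further results need no smallness
assumption. Theorem~\ref{th:an} proves the analyticity that underlies
\eqnn{ak}. Theorem~\ref{th:growth} shows that the roughly exponential growth
of the cumulants with their order, observed in \cite{ak}, cannot continue.

\section{The Chain and its Steady State}
In terms of the stretches $r_x=q_x-q_{x-1}$, the Hamiltonian with free ends
is
\begin{equation}
 H=\sum_{x=0}^L\frac{p_x^2}2+\sum_{x=1}^LV(r_x),\qquad
 V(r)=\frac{r^2}2+\frac{\beta r^4}4,\qquad\beta\ge0 .
\end{equation}
The equations of motion are $\dot r_x=p_x-p_{x-1}$ and
$\dot p_x=V'(r_{x+1})-V'(r_x)$, with $r_0=r_{L+1}=0$. The end momenta
$p_{(1)}=p_0$ and $p_{(2)}=p_L$ feel in addition the Langevin forces
$-\gamma_ip_{(i)}+\sqrt{2\gamma_iT_i}\,\dot w_i$, with independent white
noises $\dot w_i$. These replace the Nos\'e--Hoover thermostats of
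\cite{ak}. The frictions $\gamma_1,\gamma_2>0$ are arbitrary and fixed. The
local temperature is $\vev{p_x^2}$, and the current
$J=-\vev{p_xV'(r_{x+1})}$ does not depend on $x$. We collect the variables
in one vector,
\[
 z_{2x}=p_x,\qquad z_{2x-1}=r_x,
\]
with components $z_y$, $0\le y\le2L$. The rescaling $z\to\sqrt\beta\,z$ maps
$(\beta,T_1,T_2)$ to $(1,\beta T_1,\beta T_2)$, so weak anharmonicity is the
same as low temperature. The letters $c,C$ denote positive constants that
may change from line to line.

\begin{theorem}\label{th:an}
Fix $L$, $\beta_0$ and $T_1,T_2>0$. For $0\le\beta\le\beta_0$ there is a
unique steady state, and $\vev{e^{\theta H}}<\infty$ for
$\theta<1/\max T_i$. For each polynomial $\cO$, the average $\vev\cO$
extends holomorphically to a complex neighborhood of $(T_1,T_2)$. The
neighborhood does not depend on $\cO$ or $\beta$, and $\vev\cO$ is bounded
on it uniformly in $\beta$.
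\end{theorem}

The first step of the proof is the Lyapunov argument of \cite{rbt,cehr},
made uniform in $\beta$. The use of compactness in a weighted $L^2$ space
goes back to \cite{epr}, and the cutoff argument follows \cite{hn}.

\begin{proof}
\emph{Dissipation.} Without noise, a solution with $p_0=0$ on a time
interval vanishes identically, since the equations give in turn $r_1=0$,
$p_1=0$, and so on. By LaSalle's principle every noiseless damped solution
tends to the origin. Since $V''\ge1$, H\"ormander's bracket condition holds
uniformly in $\beta$. The transition kernel $P_t$ therefore has a density
that is jointly continuous in its two arguments and in $\beta$. Every
invariant probability of $P_1$ has the origin in its support, while distinct
ergodic measures of a strong Feller kernel have disjoint supports. Hence
there is at most one.

Put $W=e^{\theta H}$ with $0<\theta<1/\max T_i$, and choose $q>1$ with
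$q\theta\max T_i<1$. We have
$dH=\sum_i\gamma_i(T_i-p_{(i)}^2)dt+dM$, where the martingale $M$ has
quadratic variation $2\sum_i\gamma_iT_i\int p_{(i)}^2dt$. H\"older's
inequality with the exponential martingale of $q\theta M$ gives
\begin{equation}\label{eq:holder}
 \frac{P_1W(z)}{W(z)}\le
 C\left({\bf E}_z\exp\Bigl[-c\int_0^1p_0^2\,dt\Bigr]\right)^{1-1/q}.
\end{equation}
Let $E=H(z)$ and $\omega=(1+\beta E)^{1/4}$. Measure $p$, $r$ and $t$ in
units of $\sqrt E$, $\sqrt E/\omega$ and $1/\omega$. The initial energy
becomes $1$, and the potential becomes $ar^2/2+br^4/4$ with $a,b\ge0$ and
$a^2+b=1$. The frictions become $\gamma_i/\omega\in[0,\gamma_i]$, and the
noise amplitude is $O(E^{-1/2})$. The parameters and initial data thus lie
in a compact set. By the observation above, the noiseless solutions have
$\int_0^1p_0^2dt\ge c$ on this set. In the original units we get
$\int_0^{1/\omega}p_0^2dt\ge cE/2\omega$ with probability tending to one as
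$E\to\infty$. Since $E/\omega\to\infty$, \eqnn{holder} yields
\begin{equation}\label{eq:lyap}
 P_1W(z)/W(z)\to0\quad\hbox{as }|z|\to\infty,\quad
 \hbox{uniformly in }\beta\le\beta_0 .
\end{equation}
So $P_1W\le W/2+C$, and a steady state exists with $\vev W\le2C$.

\emph{Compactness.} Let $S_t=W^{-1}P_tW$. The generator $\cal L$ of $P_t$
obeys ${\cal L}W\le CW$, and its Lebesgue adjoint obeys
${\cal L}^\dagger W^{-1}\le CW^{-1}$. Thus $S_t$ has norm at most $e^{Ct}$
on $L^\infty$ and on $L^1(dz)$, and hence on $L^2(dz)$. Split $S_1$ as
\[
 1_{|z|>A}\,S_1+1_{|z|\le A}\,S_1\,1_{|z|>A'}
 +1_{|z|\le A}\,S_1\,1_{|z|\le A'} .
\]
The first term is small on $L^\infty$ for large $A$, by \eqnn{lyap}. The
second is then small on $L^\infty$ for large $A'$, by \eqnn{holder} with a
slightly larger $\theta$. By interpolation both are small on $L^2$,
uniformly in $\beta$. The third has a continuous kernel on a compact set. So
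$S_1$ is compact on $L^2$ and norm continuous in $\beta$.

We have $S_1W^{-1}=W^{-1}$. A fixed vector $g$ of the adjoint gives a finite
invariant signed measure $gW^{-1}dz$, which must be a multiple of the steady
state. The eigenvalue $1$ is therefore algebraically simple, with projection
$\Pi g=\vev{Wg}W^{-1}$. On $\ker\Pi$ the generator
${\cal G}=W^{-1}{\cal L}W$ has the inverse $-(1-S_1)^{-1}\int_0^1S_tdt$.
By continuity, this inverse and $\Pi$ are bounded uniformly in $\beta$.

\emph{Analyticity.} Write $\partial_{(i)}=\partial/\partial p_{(i)}$ and fix
a large $\lambda$. For $g\in C_c^\infty$,
\[
 {\rm Re}\,(g,(\lambda-{\cal G})g)
 =\Bigl(\lambda-\frac{\gamma_1+\gamma_2}2\Bigr)\|g\|^2
 +\sum_i\gamma_i\Bigl[T_i\|\partial_{(i)}g\|^2
 +\theta(1-\theta T_i)\|p_{(i)}g\|^2\Bigr]\equiv\|g\|_+^2 .
\]
Let $\|\cdot\|_-$ be the dual norm. Suppose $g\in L^2$ solves
$(\lambda-{\cal G})g=f\in C_c^\infty$ as a distribution. Then $g$ is smooth,
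and we apply the identity to $\chi(H/E)g$ with a smooth cutoff $\chi$. The
cutoff commutes with the Hamiltonian flow, and its other commutators
contribute at most $C\|1_{H\ge E}\,g\|^2$. Letting $E\to\infty$ gives
$\|g\|_+\le\|f\|_-$. So $L^2$ solutions are unique, and
${\cal R}=(\lambda-{\cal G})^{-1}$ has norm at most one from the minus space
to the plus space.

Changing the temperatures to $T_i'$ adds to $\cal G$ the operator
${\cal B}=\sum_i\gamma_i(T_i'-T_i)(\partial_{(i)}+\theta p_{(i)})^2$, which
has norm $O(|T'-T|)$ from the plus space to the minus space. Hence
${\cal R}'={\cal R}(1-{\cal BR})^{-1}$ is holomorphic in $T'$. For real $T'$
it is the resolvent at those temperatures, by uniqueness of $L^2$ solutions.
The eigenvalue $1/\lambda$ of $\cal R$ is simple, with uniformly bounded
projection and reduced resolvent. Its Riesz projection $\Pi'$ is therefore
holomorphic and bounded on a neighborhood independent of
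$\beta$\cite{kato}. For real $T'$ we have
$\Pi'(W^{-1}\cO)=\vev\cO'\,W^{-1}$, which completes the proof.
\end{proof}

We shall also need the harmonic chain with $V=\mu r^2/2$\cite{nak}.
Substitution in the linear equations for the second moments shows that the
only nonzero covariances are
\begin{equation}\label{eq:cov}
 \vev{p_x^2}=T\quad(0<x<L),\qquad\vev{r_x^2}=T/\mu,\qquad
 \vev{z_yz_{y+1}}=-J/\mu,
\end{equation}
together with $\vev{p_0^2}=T+\gamma_1J/\mu$ and
$\vev{p_L^2}=T-\gamma_2J/\mu$. Here $T$ and $J$ are fixed by the boundary
jumps
\begin{equation}\label{eq:jumps}
 T_1-T=\Bigl(\frac{\gamma_1}\mu+\frac1{\gamma_1}\Bigr)J,\qquad
 T-T_2=\Bigl(\frac{\gamma_2}\mu+\frac1{\gamma_2}\Bigr)J .
\end{equation}

\section{Spatial Profile of the Cumulants}
The cumulants can be expressed through a single damped linear wave. Put
\[
 (D\xi)_y=\xi_{y-1}-\xi_{y+1},\qquad(N\xi)_y=\xi_{y-1}+\xi_{y+1},
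\]
and let $\xi(t)$ solve
\begin{equation}\label{eq:wave}
 \dot\xi_y=(D\xi)_y\quad(0\le y\le2L),\qquad
 \xi_{-1}=-\gamma_1\xi_0,\quad\xi_{2L+1}=\gamma_2\xi_{2L},\qquad\xi(0)=h .
\end{equation}
This is the transpose of the noiseless harmonic dynamics, so $\xi$ decays
exponentially at fixed $L$. The choice $h=\delta_{2x}$ gives $h\cdot z=p_x$.

\begin{theorem}\label{th:tree}
Fix $L$ and $T_1,T_2$. Let $2\phi_1(h)$ be the variance of $h\cdot z$ in the
harmonic chain with $\mu=1$, and define
\begin{equation}\label{eq:tree}
 \phi_n(h)=\int_0^\infty\!dt\sum_{y\ {\rm odd}}(D\xi)_y
 \sum_{i+j+k=n+1}
 (\partial_y\phi_i\,\partial_y\phi_j\,\partial_y\phi_k)(\xi(t)),
 \qquad n\ge2,
\end{equation}
where $i,j,k\ge1$ and $\partial_y=\partial/\partial h_y$. Then the odd
cumulants vanish and
\begin{equation}\label{eq:order}
 \cum{(h\cdot z)^{2n}}=(2n)!\,\beta^{n-1}\phi_n(h)+O(\beta^n).
\end{equation}
Up to $O(\beta^2)$, the covariance and the current are given by \eqnn{cov}
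and \eqnn{jumps} with $\mu=1+3\beta T$. These estimates may be
differentiated any number of times in $T_1,T_2$.
\end{theorem}

\begin{proof}
By uniqueness the steady state is even under $z\to-z$. So
$\psi(h)=\log\vev{e^{h\cdot z}}=\sum_{n\ge1}\psi_n(h)$, with $\psi_n$
homogeneous of degree $2n$. Let $\cal M$ be the derivative along the flow
\eqnn{wave}. The stationarity of $e^{h\cdot z}$ reads
\begin{equation}\label{eq:hier}
 {\cal M}\psi+\gamma_1T_1h_0^2+\gamma_2T_2h_{2L}^2
 +\beta\sum_{y\ {\rm odd}}(Dh)_y\left[(\partial_y\psi)^3
 +3\,\partial_y\psi\,\partial_y^2\psi+\partial_y^3\psi\right]=0 .
\end{equation}
For $n\ge2$ its part of degree $2n$ is
\[
 -{\cal M}\psi_n=\beta\sum_{y\ {\rm odd}}(Dh)_y\Bigl[
 \sum_{i+j+k=n+1}\partial_y\psi_i\,\partial_y\psi_j\,\partial_y\psi_k
 +3\!\!\sum_{i+j=n+1}\!\!\partial_y\psi_i\,\partial_y^2\psi_j
 +\partial_y^3\psi_{n+1}\Bigr].
\]
On homogeneous polynomials of positive degree, $-{\cal M}$ has the inverse
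$f\mapsto\int_0^\infty f(\xi(t))dt$.

We claim that $\psi_n=O(\beta^{\min(n-1,m)})$ for all $n$ and $m$. For $m=0$
this is Theorem~\ref{th:an}. If it holds for $m$, the bracket is
$O(\beta^{\min(n-2,m)})$, so it holds for $m+1$. Thus
$\psi_n=O(\beta^{n-1})$, and only the first sum in the bracket contributes
at leading order.

In degree two, the anharmonic term of \eqnn{hier} is
$3\beta\sum_{y\ {\rm odd}}\vev{z_y^2}(Dh)_y\partial_y\psi_1+O(\beta^2)$.
Hence $\psi_1=\phi_1+O(\beta)$, and \eqnn{order} follows by induction on
$n$. Since $\vev{r_x^2}=T+O(\beta)$ for every $x$, the equation in degree
two is, up to $O(\beta^2)$, that of the harmonic chain with
$\mu=1+3\beta T$. Likewise $J=-\mu\vev{p_xr_{x+1}}+O(\beta^2)$. All these
identities and bounds persist in the complex neighborhood of
Theorem~\ref{th:an}, so Cauchy's estimates give the last statement.
\end{proof}

For odd $y$ we have $\partial_y\phi_1=(Th-JNh)_y$. So for $n\ge2$, $\phi_n$
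is a homogeneous polynomial of degree $2n-1$ in $T$ and $J$. The profile of
the fourth cumulant, boundary layers included, is given by
\begin{equation}\label{eq:profile}
 \phi_2(h)=\int_0^\infty Q(\xi(t))\,dt,\qquad
 Q(\xi)=\sum_{y\ {\rm odd}}(D\xi)_y\,(T\xi-JN\xi)_y^3 .
\end{equation}
The $T^3$ term is a time derivative and equals
$-\frac14T^3\sum_{y\ {\rm odd}}h_y^4$, the Gibbs value. Odd powers of $J$ do
occur, so analyticity alone does not make the expansion even. For instance,
take $L=1$, $\gamma_i=\gamma$ and $h=\delta_0$. Then
$(N\xi)_1=e^{-\gamma t}$ and $\xi_1$ is the impulse response of a damped
oscillator, so the linear term is
$-\gamma T^2J\int_0^\infty\xi_1^3e^{-\gamma t}dt\ne0$.

We now turn to long chains. For $h$ of finite support, define
\begin{equation}\label{eq:Lambda}
 \Lambda(h)=\lim_{t\to\infty}\int_0^tQ(\xi^\infty(t'))\,dt',\qquad
 \xi_y^\infty(t)=\sum_lh_l\,\BJ_{y-l}(2t),\quad y\in\mathbb Z ,
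\end{equation}
where $\BJ_n$ are Bessel functions, so that $\xi^\infty$ solves
$\dot\xi=D\xi$ on the infinite lattice. Let $C_\mu$ be the covariance
\eqnn{cov} on that lattice. Below, $\epsilon_L$ stands for a polynomial in
$T,J$ of bounded degree whose coefficients do not depend on $\beta$ and tend
to zero as $L\to\infty$, uniformly in $x$.

\begin{theorem}\label{th:bulk}
The limit \eqnn{Lambda} exists. Fix $\delta>0$ and any $T_1,T_2>0$, let
$\delta L\le x\le(1-\delta)L$, and put $T=\vev{p_x^2}$ and
$\mu=1+3\beta T$. If $\cO_x$ is the translate to $x$ of a local polynomial
$\cO$, then
\begin{equation}\label{eq:bulk}
 \vev{\cO_x}=\bigl[1+\beta\Lambda(\partial_z)\bigr]\,
 e^{\frac12\partial_z\cdot C_\mu\partial_z}\,\cO(z)\Big|_{z=0}
 +\beta\epsilon_L+O(\beta^2).
\end{equation}
The first term depends on the baths, on $L$ and on $x$ only through $T$ and
$J$. It is even in $J$ if $\cO$ is reflection symmetric. In particular
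\eqnn{main} holds, and
\begin{equation}\label{eq:r4}
 \cum{r_x^4}=\beta\Bigl[-6T^3+\frac{36}\pi\,TJ^2+\epsilon_L\Bigr]
 +O(\beta^2).
\end{equation}
\end{theorem}

The essential point is that $\phi_2\to\Lambda$, and this does not follow
from the finite speed of sound. At times of order $L$ the wave has amplitude
$L^{-1/2}$ on $L$ sites, so each traversal of the chain could add a term of
order one to \eqnn{profile}. Moreover, slow waves are almost totally
reflected and survive many traversals. We first remove a time derivative
from $Q$, and then estimate the reflected waves.

For a Laurent polynomial $a(\zeta)$, let $a\xi$ be obtained by replacing
$\zeta$ with the shift $\xi_y\to\xi_{y+1}$. Thus $D=\zeta^{-1}-\zeta$ and
$N=\zeta^{-1}+\zeta$. The symbol $D$ vanishes for the fastest waves, and $N$
for waves at rest. The next lemma rests on the familiar fact that the only
nontrivial four phonon resonances of this chain are umklapp
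processes\cite{lsp}.

\begin{lemma}\label{le:nf}
Along solutions of $\dot\xi=D\xi$ on $\mathbb Z$ we have $Q=dG/dt+U$. Here
$G$ is a finite linear combination of sums
$\sum_y(\pm1)^y\xi_{y+l_1}\xi_{y+l_2}\xi_{y+l_3}\xi_{y+l_4}$, and $U$ is a
finite linear combination of sums
\begin{equation}\label{eq:U}
 \sum_y(-1)^y\prod_{j=1}^4(a_j\xi)_y,\qquad
 D\mid a_1,\quad N^{\nu_j}\mid a_j,\quad\nu_1+\dots+\nu_4=3 .
\end{equation}
\end{lemma}

\begin{proof}
Assign to $\sum_y(\pm1)^y\prod_j\xi_{y+l_j}$ the symbol
$\prod_j\zeta_j^{l_j}$, and extend linearly. A sum depends only on its
symmetrized symbol restricted to $\zeta_1\zeta_2\zeta_3\zeta_4=\pm1$. The
time derivative multiplies the symbol by $\Omega=\sum_jD(\zeta_j)$. Write
$Q=(Q_+-Q_-)/2$, where $Q_\pm$ is the sum over all $y$ with weight
$(\pm1)^y$. Both have the symbol $F=D(\zeta_1)\prod_{j>1}(T-JN(\zeta_j))$.

On $\prod_j\zeta_j=1$ we have
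\[
 \Omega=\frac{(\zeta_1\zeta_2-1)(\zeta_1\zeta_3-1)(\zeta_2\zeta_3-1)}
 {\zeta_1\zeta_2\zeta_3}.
\]
When one of the three factors vanishes, the $\zeta_j$ form two pairs of
inverses. The symmetrization of $F$ then vanishes, because $D$ is odd and
$N$ is even under inversion. It is therefore divisible by $\Omega$, and
$Q_+$ is a time derivative.

On $\prod_j\zeta_j=-1$, work modulo the ideal $\cal I$ generated by the four
$N(\zeta_j)$. Then $\zeta_j^2=-1$ and $D(\zeta_j)=-2\zeta_j$. Also
$\zeta_3\zeta_4=-\zeta_1\zeta_2$, and likewise for the other pairings. Hence
$\Omega^2=-16$ modulo $\cal I$, and $P=(1+\Omega^2/16)^3$ lies in
${\cal I}^3$. In $F=(1-P)F+PF$, the first term is divisible by $\Omega$ and
the second has the form \eqnn{U}.
\end{proof}

Now let $\xi$ solve \eqnn{wave} with $h=\delta_{y_0}$, where $y_0$ is at
least $\delta L$ from both ends. Parametrize the Laplace variable as
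$D(\zeta)$ with $|\zeta|<1$. On $\mathbb Z$ the transform of $\xi_y$ is
$\zeta^{y-y_0}/N(\zeta)$ to the right of the source and
$(-\zeta)^{y_0-y}/N(\zeta)$ to the left. The boundary conditions in
\eqnn{wave} reflect these waves with the factors
\[
 R_i(\zeta)=\frac{\zeta(\zeta-\gamma_i)}{1+\gamma_i\zeta},\qquad
 |R_i(e^{ik})|^2=\frac{1+\gamma_i^2-2\gamma_i\cos k}
 {1+\gamma_i^2+2\gamma_i\cos k}.
\]
So $\xi_y$ is a sum over paths from $y_0$ to $y$ that turn only at the ends.
There is one direct path, and there are two paths with $m$ reflections for
each $m\ge1$. Consider a path of length $\ell$ and final direction
$\sigma=\pm1$, with $m=m_1+m_2$ reflections at the two ends. Its
contribution to $(a\xi)_y$ is
\begin{equation}\label{eq:image}
 w=\pm\frac{\sigma^y}{2\pi i}\int a(\sigma\zeta^\sigma)\,
 R_1^{m_1}R_2^{m_2}\,\zeta^\ell e^{tD(\zeta)}\frac{d\zeta}\zeta,
 \qquad\delta mL\le\ell\le2(m+1)L .
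\end{equation}
The poles of $R_i$ are on the negative axis. The contour may therefore be
taken to leave the origin along $\arg\zeta=-2\pi/3$, cross the positive
axis, and return along $\arg\zeta=2\pi/3$.

\begin{lemma}\label{le:disp}
Let $N^\nu\mid a$ and $v=\ell/2t$. For $t\ge1$ and large $L$,
\[
 |w|\le Ct^{-1/2}\times\begin{cases}
 (v+t^{-1/2})^\nu\,e^{-cmv},&v\le1/2,\\[2pt]
 \Phi\,e^{-cm},&v>1/2,\end{cases}
 \qquad\Phi=1+\Bigl(\frac t{1+|2t-\ell|}\Bigr)^{1/4},
\]
with constants independent of $L$, $t$ and the path. If $D\mid a$, the
factor $\Phi$ may be omitted.
\end{lemma}

\begin{proof}
Between the two rays take $\zeta=e^{-s(k)+ik}$, $|k|\le2\pi/3$, so that
\begin{equation}\label{eq:mod}
 |\zeta^\ell e^{tD}|=\exp[-2t(vs-\cos k\,\sinh s)].
\end{equation}
In both cases below $s\ge\eta/2$ on the rays, for a small fixed $\eta$.
There \eqnn{mod} equals $e^{-\ell s-t\sinh s}$ and $|R_i|\le C$. Since
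$\ell\ge\delta mL$, the rays contribute $O(e^{-c(\ell+t)})$.

For $v\le1/2$ take $s=\eta u$ with $u=v-\cos k$. Then \eqnn{mod} is at most
$e^{-\eta tu^2}$. The point $\zeta$ is within $C|u|$ of one of the saddle
points $e^{\pm i\arccos v}$, so $|R_i|\le e^{-cv+C|u|}$ and
$|N|\le C(v+|u|)$. This gives
\[
 C\int(v+|u|)^\nu e^{-cmv+Cm|u|-\eta tu^2}dk
 \le Ct^{-1/2}(v+t^{-1/2})^\nu e^{-cmv+Cm^2/t}.
\]
The last term in the exponent is harmless, since $m/t\le2v/\delta L$.

For $v>1/2$ take $s=\eta u$ with $u=\max(0,\frac14-\cos k)$. Where $u>0$,
\eqnn{mod} is at most $e^{-\eta\ell u/4}$ and $|R_i|\le e^{-c+Cu}$, so this
part is $O(e^{-cm}/\ell)$. On the remaining arc the phase is
$2t(vk-\sin k)$, and the supremum and total variation of the amplitude are
$O(e^{-cm})$. Put $\varrho^2=(1+|2t-\ell|)/t$ and use van der Corput's
lemma\cite{stein}. On $|k|\ge\varrho/4$, the second derivative test gives
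$C(t\varrho)^{-1/2}e^{-cm}$. On $|k|\le\varrho/4$, the trivial bound and the
first derivative test give $C\min(\varrho,1/t\varrho^2)e^{-cm}$, which is no
larger. If $D\mid a$, the amplitude vanishes at $k=0$. The second derivative
test on $|k|\sim2^{-j}$ then gives $C2^{-j/2}t^{-1/2}e^{-cm}$, which is
summable in $j$.
\end{proof}

We sum these bounds over paths for $\tau=t/L\ge\tau_0$, with $\tau_0>0$
fixed. Since $\delta m/2\tau\le v\le(m+1)/\tau$, the paths with $v\le1/2$
contribute at most
\[
 Ct^{-1/2}\sum_{m\ge0}\Bigl(\frac{m+1}\tau+\tau^{-1/2}\Bigr)^\nu
 e^{-cm^2/\tau}\le CL^{-1/2}\tau^{-\nu/2}.
\]
The other paths have $m+1>\tau/2$, so their weights $e^{-cm}$ sum to
$O(e^{-c\tau})$. For each of them
\begin{equation}\label{eq:Phi}
 L^{-1}\sum_y\Phi^q\le C(1+\tau)^{q/4},\qquad1\le q<4 .
\end{equation}
In the $\ell^q$ norms over $y$ we conclude that
\begin{equation}\label{eq:norms}
 \|\xi\|_\infty\le CL^{-1/4},\qquad
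 \|a\xi\|_3\le CL^{-1/6}\tau^{-\nu/2},\qquad
 \|a\xi\|_\infty\le CL^{-1/2}\tau^{-\nu/2}\ \hbox{ if }D\mid a .
\end{equation}
By linearity this also holds for the translate by $2x$ of any fixed $h$ of
finite support.

\begin{proof}[Proof of Theorem~\ref{th:bulk}]
\emph{The infinite lattice.} We have $G(\xi^\infty(t))\to0$, because
$\|\xi^\infty\|_2$ is constant and $\|\xi^\infty\|_\infty\to0$. In Fourier
variables, $U(\xi^\infty(t))$ is the integral of a smooth amplitude times
$e^{-it\omega}$, with $\omega=2\sum_j\sin k_j$, over the torus
$\sum_jk_j=\pi$. At a critical point of $\omega$ all $\cos k_j$ agree, so
$k_j=\pm k$. If also $\omega=0$, then either $\sin k=0$ or each sign occurs
twice. In both cases $\sum_jk_j=0$ modulo $2\pi$, which is excluded. So $0$
is a regular value, and $U=\int g(\omega)e^{-it\omega}d\omega$ with $g$
integrable and smooth near $0$. The time integral of $U$ therefore
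converges, and $\Lambda$ exists.

Now let $\xi$ start from the translate of $h$ by $2x$. We show that
\eqnn{profile} tends to $\Lambda(h)$. To obtain uniformity in $x$, it is
enough to treat sequences along which $x/L$ converges.

\emph{Early times.} The Taylor series in $t$ of $\xi$ and of the infinite
lattice solution agree up to order $\delta L$, and both generators are
bounded. For small $\tau_0$ the two solutions therefore differ by
$O(e^{-cL})$ on $t\le\tau_0L$. Thus
$\int_0^{\tau_0L}Q\,dt\to\Lambda(h)$.

\emph{End terms.} On the finite chain, restrict the sums in $G$ and $U$ to
sites beyond a fixed distance from the ends. The identity of
Lemma~\ref{le:nf} uses only finitely many shifts of $y$. It therefore holds
up to a quartic form in a bounded number of components near each end. From
\eqnn{wave},
\[
 \frac d{dt}\|\xi\|_2^2=-2\gamma_1\xi_0^2-2\gamma_2\xi_{2L}^2 ,
\]
and the same holds for each time derivative of $\xi$. Also, $\xi_y$ is a
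linear combination of $\xi_0$ and its first $y$ derivatives, and similarly
at the other end. Hence $\int_0^\infty\xi_y^2dt\le C$ for the components in
question. By \eqnn{norms}, the end terms contribute $O(L^{-1/2})$ on
$t\ge\tau_0L$. So does $dG/dt$, since
$|G|\le C\|\xi\|_\infty^2\|\xi\|_2^2$. It remains to show that
$\int_{\tau_0L}^\infty U\,dt\to0$.

\emph{Late times.} In \eqnn{U}, bound the first factor in $\ell^\infty$ and
the others in $\ell^3$. Then \eqnn{norms} gives $|U|\le CL^{-1}\tau^{-3/2}$,
so
\begin{equation}\label{eq:late}
 \int_{KL}^\infty|U|\,dt\le CK^{-1/2}\quad\hbox{uniformly in }L .
\end{equation}

\emph{Intermediate times.} Fix $K$ and put $X=y/L$. On the rectangle
$0\le X\le2$, $\tau_0\le\tau\le K$, the sum over paths converges
geometrically by Lemma~\ref{le:disp} and \eqnn{Phi}, uniformly in $L$. It
thus suffices to show, for four fixed paths, that
\begin{equation}\label{eq:four}
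 \int_{\tau_0}^Kd\tau\,\frac1L\sum_y(-1)^y\,L^2w_1w_2w_3w_4\to0 .
\end{equation}
Write $\ell_j=L|X-B_j|$; the image positions $B_j$ converge as $L\to\infty$.
The summand is bounded by $C\Phi_2\Phi_3\Phi_4$, whose $7/6$ power has
bounded mean by \eqnn{Phi}. We may therefore cut out, smoothly and with
arbitrarily small error, a neighborhood of any compact set of zero area. We
first cut out the limiting sound fronts $|X-B_j|=2\tau$.

Where $|X-B_j|>2\tau$ for some $j$, the phase in \eqnn{image} is not
stationary and $w_j=O(1/L)$, so this region contributes nothing in the
limit. Elsewhere each integral has two nondegenerate saddle points, and
\[
 w_j=L^{-1/2}\sum_\pm A_j^\pm\,e^{\pm iL\Theta_j}+O(1/L),\qquad
 \Theta_j=(X-B_j)k_j-2\tau\sin k_j,\qquad
 k_j=\arccos\frac{X-B_j}{2\tau},
\]
with uniformly smooth amplitudes $A_j^\pm(X,\tau)$. The factor $\sigma^y$ is
included in this phase. So \eqnn{four} is a sum of terms with phases
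$L\Theta$, where $\Theta=\pi X+\sum_je_j\Theta_j$ and $e_j=\pm1$. We have
\[
 \partial_X\Theta=\pi+\sum_je_jk_j,\qquad
 \partial_\tau\Theta=-2\sum_je_j\sin k_j .
\]
For the limiting $B_j$, consider
$Z=\sin^2(\partial_X\Theta/2)+(\partial_\tau\Theta)^2$. This function is
real analytic on the whole convex region $2\tau>\max_j|X-B_j|$. As
$\tau\to\infty$ all $k_j\to\pi/2$, so
\[
 Z\to\cos^2(\pi\Sigma/4)+4\Sigma^2>0,\qquad\Sigma=\sum_je_j .
\]
Hence the zeros of $Z$ have zero area, and we cut them out as well. What
remains is covered by finitely many pieces, on each of which either
$\partial_\tau\Theta$ stays away from $0$ or $\partial_X\Theta$ stays away
from $2\pi\mathbb Z$. With a partition of unity, one integration by parts in
$\tau$ or summation by parts in $y$ bounds each piece by $O(1/L)$. This
proves \eqnn{four}.

Letting $K\to\infty$ in \eqnn{late}, we obtain $\phi_2\to\Lambda$. This
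holds for all values of $T$ and $J$, and so for each coefficient.
Theorem~\ref{th:tree} and the expansion of moments in cumulants now give
\eqnn{bulk}. The reflection $h_y\to(-1)^yh_{-y}$ commutes with $D$ and
anticommutes with $N$. It therefore acts on $\Lambda$ and $C_\mu$ as
$J\to-J$, which gives the statement on parity.

\emph{The coefficients.} Measure $y$ from the source, so that
$\xi_y=\BJ_y(2t)$ and $(N\xi)_y=y\xi_y/t$. The terms of $Q$ odd in $J$ are
odd in $y$ and cancel. The springs lie at odd distance from a momentum and
at even distance from a stretch. The $J^2$ term of $24\Lambda$ is therefore
$36TJ^2(I_+-I_-)$ for $p_x$ and $36TJ^2(I_++I_-)$ for $r_x$, where
\[
 I_\pm=\int_0^\infty dt\sum_y(\pm1)^y\,\dot\xi_y\,\xi_y\,(N\xi)_y^2 .
\]
Use the identity $(a-b)[(a+b)^2+a^2+b^2]=2(a^3-b^3)$ with $a=\xi_{y-1}$ and
$b=\xi_{y+1}$, multiply by $\xi_y$ and sum. This gives
\[
 \sum_y\dot\xi_y\xi_y(N\xi)_y^2
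 =-\frac12\frac d{dt}\sum_y\bigl(\xi_y^4+\xi_y^2\xi_{y+1}^2\bigr),
 \qquad\hbox{so}\quad I_+=\frac12 .
\]
For $I_-$, put $a=4\sin\alpha$ and $b=4\cos\alpha$. The representation
$\xi_y=\int e^{iky-2it\sin k}dk/2\pi$ yields
\[
 \sum_ye^{2i\alpha y}\xi_y^2=\BJ_0(at),\qquad
 \sum_y(-1)^ye^{2i\alpha y}(N\xi)_y^2
 =-2\cos2\alpha\,\BJ_0(bt)-2\BJ_2(bt).
\]
By Parseval's identity,
\[
 I_-=\frac2\pi\int_0^\infty\!dt\int_0^{\pi/2}\!d\alpha\;
 a\,\BJ_1(at)\bigl[\cos2\alpha\,\BJ_0(bt)+\BJ_2(bt)\bigr].
\]
To exchange the integrals, insert $e^{-\eta t}$ and write the bracket as an
average of $e^{-ibt\cos\varphi}$ over $\varphi$ with a bounded weight. With
$\lambda=\eta+ib\cos\varphi$, the time integral is
$1-\lambda/\sqrt{\lambda^2+a^2}$. It is bounded by
$1+C|a^2-b^2\cos^2\varphi|^{-1/2}$, which is integrable in
$(\alpha,\varphi)$, so we may let $\eta\to0$ under the $\alpha$ integral.
The Weber--Schafheitlin integral $\int_0^\infty\BJ_n(at)\BJ_{n-1}(bt)dt$
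equals $b^{n-1}/a^n$ for $b<a$ and $0$ for $b>a$\cite{watson}. Therefore
\[
 I_-=\frac2\pi\left[\int_{\pi/4}^{\pi/2}\cos2\alpha\,d\alpha
 +\int_0^{\pi/4}\tan^2\alpha\,d\alpha\right]=\frac1\pi-\frac12 .
\]
This proves \eqnn{main} and \eqnn{r4}.
\end{proof}

Since the estimates may be differentiated in the temperatures, they also
determine the quadratic coefficient near equilibrium. At the center of a
chain with $\gamma_1=\gamma_2$ the cumulant is exactly even in $T_1-T_2$,
and we obtain
\begin{equation}
 \lim_{L\to\infty}\ \lim_{\beta\to0}\ \lim_{T_1-T_2\to0}\
 \frac{\cum{p_{L/2}^4}}{\beta TJ^2}=36\Bigl(1-\frac1\pi\Bigr)\simeq24.54 .
\end{equation}
In the units $\beta=1$ of \cite{ak}, the low temperature law is thus
$\cum{p^4}/T^2\simeq24.54\,J^2/T$. Both the amplitude and the power of $T$
are fixed by the dynamics.

\section{The Momentum Distribution and its Higher Cumulants}
It was observed in \cite{ak} that a few cumulants reproduce the measured
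momentum distribution. At low temperature this is explained by
Theorem~\ref{th:tree}, since each further cumulant costs one more power of
$\beta$. Let $f_0$ be the Maxwellian at $T=\vev{p_x^2}$. For every
polynomial $g$,
\begin{equation}
 \vev{g(p_x)}=\int dp\,g(p)f_0(p)\left[1+\frac{\cum{p_x^4}}{24T^2}
 \Bigl(\frac{p^4}{T^2}-\frac{6p^2}T+3\Bigr)\right]+O(\beta^2).
\end{equation}
In the interior of a long chain, the leading coefficient of the Hermite
polynomial is $\frac32(1-1/\pi)\beta J^2/T$.

The behavior at fixed $\beta$ and increasing order is different. The
cumulants measured in \cite{ak}, up to order twenty, grow roughly
exponentially. A classical argument on entire characteristic
functions\cite{lukacs}, combined with the results above, shows that this
growth is not asymptotic.

\begin{theorem}\label{th:growth}
For any $L$, $x$, $\beta$, $T_1$ and $T_2$, either $p_x$ is exactly
Maxwellian or
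\begin{equation}\label{eq:fact}
 0<\limsup_{n\to\infty}\left|\frac{\cum{p_x^n}}{n!}\right|^{1/n}<\infty .
\end{equation}
Fix $T_1\ne T_2$ and $\delta>0$. If $L$ is large enough and
$\delta L\le x\le(1-\delta)L$, then $\cum{p_x^4}\ne0$ and \eqnn{fact} holds
for all $\beta>0$ outside a set with no finite accumulation point.
\end{theorem}

\begin{proof}
Since $p_x^2\le2H$, Theorem~\ref{th:an} shows that $\vev{e^{sp_x}}$ is an
entire function of $s$, bounded by $Ce^{|s|^2/2\theta}$. If it has no zeros,
Hadamard's theorem makes its logarithm a polynomial of degree at most two,
and $p_x$ is Maxwellian. Otherwise, the radius of convergence of the
cumulant series is the modulus of the nearest zero, which is \eqnn{fact}.

For $T_1\ne T_2$, the harmonic current in \eqnn{jumps} is nonzero and
independent of $L$. So for large $L$, \eqnn{main} gives $\cum{p_x^4}>0$ for
all small $\beta>0$. By Theorem~\ref{th:an} and the rescaling
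$z\to\sqrt\beta z$, this cumulant is real analytic on $0<\beta<\infty$. Its
zeros can therefore accumulate only at infinity.
\end{proof}

\section{Summary and Discussion}
We have derived the spatial profile of the cumulants of the FPU-$\beta$
chain at low temperature, for arbitrary bath temperatures. In the interior
of a long chain, to first order in $\beta$, the baths enter only through $T$
and $J$. The fourth momentum cumulant is positive and quadratic in $J$, with
a coefficient independent of the length, which are the three features found
numerically in \cite{ak}. The temperature gradient in the interior is only
$O(\beta^2)$ while this cumulant is of order $\beta$. The current, rather
than the gradient, is thus the natural expansion variable here.

The order of limits should be kept in mind. Theorem~\ref{th:bulk} takes
$\beta\to0$ before $L\to\infty$, so the chain is short compared with the
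mean free path. The simulations of \cite{ak} were made in the opposite
regime and with different thermostats. Theorems~\ref{th:an} and
\ref{th:growth} apply at those temperatures too, but we have not computed
the coefficient of $J^2$ there. The limit $L\to\infty$ of $\phi_n$ for
$n\ge3$, which would give the bulk value of $\cum{p^6}$, also remains open.

\end{document}
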